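# Designer black holes from analytic 4D gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct purely metric theories in four dimensions that have non-singular black holes as exact vacuum solutions, and whose Lagrangian is the Einstein–Hilbert term plus a convergent tower of polynomial curvature invariants. The solutions are the designer Lovelock metrics of Kunstatter, Maeda and Taves, determined by an algebraic equation $h(\psi)=2M/r^3$. The four-dimensional actions previously known for them are not analytic at flat space. We prove that an analytic action exists if and only if $h(\psi)=\psi+O(\psi^5)$, and that it must contain covariant derivatives of the curvature. For convex $h$, one action covers all masses and all radii $r>0$, and also has exact null-dust collapse solutions. One such Lagrangian is given explicitly.

## 1 Introduction

Black holes are now observed routinely, yet general relativity predicts that they hide singularities. Higher-curvature terms in the action might replace the singularity by a regular core, as in Hayward's model [1]. Testing this idea requires an action with such solutions. Preferably it should be of the kind met in effective field theory: the Einstein–Hilbert term followed by polynomials in the curvature and its derivatives.

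Kunstatter, Maeda and Taves (KMT) [2] found two-dimensional (2D) actions that can be designed to produce a prescribed family of black holes. In four dimensions, their *designer Lovelock* class has the solutions

$$ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad f=1-r^2\psi,\tag{1.1}$$

$$h(\psi)=\frac{2M}{r^3},\qquad h(\psi)=\psi+\sum_{n\ge2}\alpha_n\psi^n,\tag{1.2}$$

where the series converges near zero. If $h$ increases to infinity on a finite interval $[0,\psi_0)$, the solution has a de Sitter core whose curvature is independent of $M$.

In five or more dimensions, Bueno, Cano and Hennigar obtained the analogous metrics from infinite towers of polynomial quasi-topological densities [3]. In four dimensions, covariant actions have been found by allowing non-polynomial densities [4–7], and every 2D Horndeski theory can be lifted in this way [8]. These densities divide by curvature invariants, so they have no Taylor expansion about flat space.

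There are also negative results. Four-dimensional quasi-topological densities with an algebraic equation for $f$ cannot be polynomial in the Riemann tensor [9,10]. Knorr and Platania showed that the large-distance tails of the Hayward and Bardeen metrics are incompatible with a local curvature expansion [11]. Whether a polynomial tower can resolve the Schwarzschild singularity in four dimensions was raised in [6] and was still described as unknown in [12].

Here we show that it can, and we determine which metrics (1.1) arise in this way.

**(i)** Suppose $\alpha_2=\alpha_3=\alpha_4=0$. Then there is a Lagrangian $L$, real-analytic near zero in eight polynomial curvature invariants, for which (1.1) is an exact vacuum solution at large $r$ for every $M$. It differs from the Ricci scalar by terms with at least ten derivatives.

Suppose also that $h$ is analytic on $[0,\psi_0)$, that $h''>0$ on $(0,\psi_0)$, and that $h\to\infty$ at $\psi_0$. Then $L$ can be chosen to continue analytically along all the solutions with $M\ge0$, and its field equations hold at every $r>0$. With $M=M(v)$, they hold with a null-dust source.

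**(ii)** Conversely, let $L$ be analytic at zero in the Riemann tensor and finitely many of its covariant derivatives, and let it equal the Ricci scalar plus terms with at least four derivatives. If (1.1) is a vacuum solution at large $r$ for an open interval of masses, then $\alpha_2=\alpha_3=\alpha_4=0$. If $L$ contains no derivatives of the curvature, then $h(\psi)=\psi$.

We avoid the obstruction of [9,10] by matching the 2D action only to first order about its solutions. The price is that Birkhoff's theorem is obtained only perturbatively. The freedom to add terms quadratic in the field equations was used for a different purpose in [13], and spherical structures were extracted from derivatives of the curvature in [4]. We set $G=c=1$.

## 2 The action

Consider the spherically symmetric metric

$$ds^2=\gamma_{AB}\,d\xi^Ad\xi^B+r^2(\xi)\,d\Omega^2 .$$

Let $D_A$ and $k$ be the covariant derivative and Gaussian curvature of $\gamma$, and put $\sigma_{ab}=g_{ab}-\gamma_{ab}$. Define

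$$Z=(Dr)^2,\qquad \psi=\frac{1-Z}{r^2},\qquad Y_{AB}=-\frac{D_AD_Br}{r}=y\gamma_{AB}+\tau_{AB},\qquad t=\tau_{AB}\tau^{AB},$$

with $\tau$ trace-free. The Ricci scalar, trace-free Ricci tensor and Weyl tensor are

$$R=12\rho,\qquad S_{ab}=s(\sigma_{ab}-\gamma_{ab})+2\tau_{ab},\qquad C_{abcd}=WE_{abcd},$$

where

$$\psi=\rho+W+s,\qquad k=\rho+W-s,\qquad y=\rho-\tfrac12W,\tag{2.1}$$

$$E=-\tfrac12\,g\wedge g+\tfrac32(\gamma\wedge\gamma+\sigma\wedge\sigma),\qquad (A\wedge A)_{abcd}=A_{ac}A_{bd}-A_{ad}A_{bc}.$$

The KMT action for (1.2) can be written, with their function $\phi$ set to zero, as

$$I=\frac12\int d^2\xi\; n^A\partial_A\mathcal M,\qquad n^A=\sqrt{-\gamma}\,\frac{D^Ar}{Z},\qquad \mathcal M=r^3h(\psi).\tag{2.2}$$

We vary $\gamma$ about (1.1), allowing $M=M(v)$. There $n^A=(1/f,1)$ and $\mathcal M=2M$, so that $\mathcal M_{,Z}f_{,v}=2M'$. Also $\delta n^v=\frac12\delta\gamma^{vv}-f^{-2}\delta\gamma^{rr}$. Hence

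$$\delta I=\frac12\int d^2\xi\,\bigl(2M'\,\delta n^v+f^{-2}f_{,v}\,\mathcal M_{,Z}\,\delta\gamma^{rr}\bigr)=\frac12\int d^2\xi\;M'\,\delta\gamma^{vv}.$$

The angular equation follows from the Bianchi identity, because $dr\neq0$. The field equation tensor, normalized to reduce to the Einstein tensor when $h=\psi$, is therefore

$$\mathcal E_{ab}=\frac{2M'(v)}{r^2}\,\nabla_av\,\nabla_bv .\tag{2.3}$$

This describes vacuum for constant $M$ and null dust otherwise.

When $\alpha_2=0$, the action (2.2) equals $\frac1{16\pi}\int\sqrt{-g}\,L_h$ up to a boundary term, where [6]

$$L_h=2\bigl[3h-2\psi h'+4h'y+Fk+F'(2y^2-t)\bigr],\tag{2.4}$$

$$F-\psi F'=h',\qquad F=1-\sum_{n\ge3}\frac{n\alpha_n}{n-2}\,\psi^{n-1}.$$

To check this, use $k=D_Aj^A$ with $j^A=(D^AD^Br\,D_Br-D^2r\,D^Ar)/Z$. Integrate $r^2Fk$ by parts, using

$$D(r^2F)=2rh'Dr-F'DZ,\qquad j\cdot Dr=\frac{Dr\cdot DZ}{2Z}-D^2r,\qquad j\cdot DZ=-r^2(2y^2-t).$$

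The terms containing $y$ and $t$ cancel, and what remains of $r^2L_h/2$ is $Dr\cdot D\mathcal M/Z$. Since (2.4) is regular at $Z=0$, equation (2.3) extends across horizons by continuity.

By (2.1), $L_h$ is a function of the four variables $(W,\rho,s,t)$. On the solutions (1.1) we have $y=-f_{,r}/2r$ and $k=-f_{,rr}/2$, while $\tau_{AB}$ is null. Put $q=h/h'$, so that $r\psi_{,r}=-3q$. Every point of every solution then lies on a single curve $c(\psi)=(\bar W,\bar\rho,\bar s,0)$, with

$$\bar W=\tfrac12q(3q'-1),\qquad \bar s=\tfrac94q(1-q')=\frac{9q^2h''}{4h'},\qquad \bar\rho=\psi-\bar W-\bar s.\tag{2.5}$$

We write $A\doteq B$ when two functions of $(W,\rho,s,t)$ have the same value and gradient along $c$. Our construction rests on the following criterion.

*If a covariant Lagrangian $L$ is smooth near the solutions (1.1), and reduces in spherical symmetry to a function of $(W,\rho,s,t)$ with $L\doteq L_h$, then it obeys (2.3) on those solutions.*

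Indeed, the two actions have the same first variation under spherical perturbations. The field equation tensor of $L$ is itself spherically symmetric, so these perturbations determine it.

## 3 Polynomial invariants

Six algebraic invariants reduce as follows:

$$\begin{aligned}
x_1&=\tfrac1{12}R=\rho, & x_2&=\tfrac1{12}C_{abcd}C^{abcd}=W^2,\\
x_3&=\tfrac1{12}C_{ab}{}^{cd}C_{cd}{}^{ef}C_{ef}{}^{ab}=W^3, & x_4&=\tfrac14S_{ab}S^{ab}=s^2+t,\\
x_5&=-\tfrac1{12}S_a{}^bS_b{}^cS_c{}^a=st, & x_6&=\tfrac14S^{ab}C_{acbd}S^{cd}=W(2s^2-t).
\end{aligned}\tag{3.1}$$

In particular,

$$3W^3t=2x_3x_4-x_2x_6,\qquad 3W^4t=2x_2^2x_4-x_3x_6.\tag{3.2}$$

At $t=0$ all of these are even in $s$, whereas $L_h$ has terms linear in $s$. We now produce such terms from derivatives of the Weyl tensor.

Put $V_a=\nabla_a\ln r$, $N_a=\nabla_aW$ and $K_a=N_a+3WV_a$. The warped product satisfies

$$\nabla_c\sigma_{ab}=-\sigma_{ca}V_b-\sigma_{cb}V_a,\qquad \nabla_aV_b=-Y_{ab}-V_aV_b+V^2\sigma_{ab}.$$

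As an operator on two-forms, $E$ has eigenvalue $1$ twice and $-\frac12$ four times, so $E^2=(E+1)/2$. For any vector $A$ orthogonal to the spheres, direct contraction gives

$$\begin{aligned}
&E_{abcd}A^d=(\gamma_{ac}-\tfrac12\sigma_{ac})A_b-(\gamma_{bc}-\tfrac12\sigma_{bc})A_a,\qquad E^{abce}E_{abcd}=3\delta^e_d,\\
&\nabla^dE_{abcd}=3E_{abcd}V^d,\qquad \operatorname{tr}(\nabla_aE\,\nabla_bE)=9V^2\sigma_{ab}.
\end{aligned}\tag{3.3}$$

Differentiating $E^2=(E+1)/2$ also gives $\operatorname{tr}(E\,\nabla_{(a}E\,\nabla_{b)}E)=\frac94V^2\sigma_{ab}$.

The following tensors are polynomial in $C$ and $\nabla C$ for every metric. The final expression in each line is the spherical reduction obtained from these identities.

$$\begin{aligned}
J_{abc}&=\nabla^dC_{abcd}=E_{abcd}K^d,\\
U_a&=\tfrac19C^{bcd}{}_aJ_{bcd}-\tfrac16\nabla_ax_2=W^2V_a,\\
\tilde U_a&=\tfrac19C^{bc}{}_{ef}C^{efd}{}_aJ_{bcd}-\tfrac19\nabla_ax_3=W^3V_a,\\
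P_{ab}&=J_{cda}J^{cd}{}_b=2K^2(\gamma_{ab}+\tfrac14\sigma_{ab})-2K_aK_b,\\
T_{ab}&=\tfrac14\nabla_aC_{cdef}\nabla_bC^{cdef}=3N_aN_b+9W^2V^2\sigma_{ab},\\
\tilde T_{ab}&=\tfrac18C^{cd}{}_{ef}\nabla_{(a}C^{ef}{}_{|gh|}\nabla_{b)}C^{gh}{}_{cd}=\tfrac32WN_aN_b+\tfrac94W^3V^2\sigma_{ab}.
\end{aligned}$$

A symmetric, spherically symmetric tensor has the form $X_{ab}=X_{AB}+\theta\sigma_{ab}$. Modulo $g_{ab}$, it is determined by $[X]=\theta-\frac12\gamma^{AB}X_{AB}$ and by the trace-free part $\hat X$ of $X_{AB}$. Writing $(CX)_{ab}=C_{acbd}X^{cd}$, we have

$$[CX]=2W[X],\qquad \widehat{CX}=-W\hat X,\qquad S^{ab}X_{ab}=2s[X]+2\tau^{AB}\hat X_{AB}.\tag{3.4}$$

Moreover, $[\sigma]=1$, and $[AB]=-\frac12A\cdot B$ for vectors orthogonal to the spheres. Finally,

$$[\nabla V]=y+\tfrac32V^2,\qquad \widehat{\nabla V}=-\tau-\widehat{VV}.$$

These rules give the table below, in which every tensor is symmetrized. The four columns after the coefficient list the terms of $[X]$, and the last four list those of $\hat X$.

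| $X$ | Coefficient | $W^3y$ | $W^3V^2$ | $W^2N\cdot V$ | $WN^2$ | $W^3\tau$ | $W^3\widehat{VV}$ | $W^2\widehat{NV}$ | $W\widehat{NN}$ |
|---|---|---|---|---|---|---|---|---|---|
| $\nabla_a\tilde U_b$ | −120 | 1 | 3/2 | −3/2 | 0 | −1 | −1 | 3 | 0 |
| $C\nabla U$ | 114 | 2 | 3 | −2 | 0 | 1 | 1 | −2 | 0 |
| $U^cJ_{acb}$ | 258 | 0 | −3 | −1 | 0 | 0 | −3 | −1 | 0 |
| $(\nabla^cx_2)J_{acb}$ | −81 | 0 | 0 | −6 | −2 | 0 | 0 | −6 | −2 |
| $\tilde T$ | −40 | 0 | 9/4 | 0 | −3/4 | 0 | 0 | 0 | 3/2 |
| $CT$ | 54 | 0 | 18 | 0 | −3 | 0 | 0 | 0 | −3 |
| $CP$ | 30 | 0 | −9 | −6 | −1 | 0 | 18 | 12 | 2 |

Let $\Theta_{ab}$ be the sum of the seven tensors with the listed coefficients. Every column containing $N$ or $V$ cancels, leaving

$$[\Theta]=108\,W^3y,\qquad \hat\Theta=234\,W^3\tau .$$

Equations (3.2) and (3.4) now give two more polynomial invariants:

$$\begin{aligned}
x_7&=\tfrac1{216}\bigl[S^{ab}\Theta_{ab}-156(2x_3x_4-x_2x_6)\bigr]=W^3sy,\\
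x_8&=\tfrac1{432}\bigl[S^{ab}(C\Theta)_{ab}+156(2x_2^2x_4-x_3x_6)\bigr]=W^4sy.
\end{aligned}\tag{3.5}$$

These identities are the main step of the construction. They hold for every spherically symmetric metric, static or not. Together with (3.1), they define a polynomial map $\Phi:(W,\rho,s,t)\mapsto x\in\mathbb R^8$.

## 4 Designer black holes

We now prove (i). Assume $\alpha_2=\alpha_3=\alpha_4=0$, and put $\Lambda=L_h-R$. Assign weight one to $W,\rho,s$ and weight two to $t$, so that weight $n$ means $2n$ derivatives. Every term in the Taylor series of $\Lambda$ has weight at least five.

### Low curvature

By (2.5), $\bar W=\psi+O(\psi^5)$, while $\bar\rho$ and $\bar s$ are $O(\psi^5)$. We may therefore parametrize $c$ near the origin by $W$. Let a bar denote evaluation at the point of $c$ with the given value of $W$, and define

$$L_1=R+\bar\Lambda+\bar\Lambda_{,\rho}\,(\rho-\bar\rho)+\frac{\bar\Lambda_{,s}}{\bar y}\,(s-\bar s)\,y+\bar\Lambda_{,t}\,t.\tag{4.1}$$

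This is the first-order Taylor expansion of $L_h$ about $c$, plus a multiple of $(s-\bar s)(y-\bar y)$. Hence $L_1\doteq L_h$.

The coefficients satisfy

$$\bar\Lambda=O(W^5),\qquad \bar\Lambda_{,\rho},\ \bar\Lambda_{,s}=O(W^4),\qquad \bar\Lambda_{,t}=O(W^3),\qquad \bar y=-\tfrac12W+O(W^5).$$

Each term of $L_1-R$ is therefore one of $1,\rho,sy,t$, multiplied by an analytic function of $W$ that is $O(W^3)$. Such a function can be written as $W^3a(W^2)+W^4b(W^2)$ with $a$ and $b$ analytic.

By (3.1), (3.2) and (3.5), $L_1$ is thus an analytic function of $x$ near the origin. Its Taylor series is a convergent tower of polynomial invariants, beginning with

$$L_1=R+\alpha_5\Bigl[-44\,x_2x_3-120\,x_1x_2^2+360\,x_7+\tfrac{40}9(2x_3x_4-x_2x_6)\Bigr]+\dots\tag{4.2}$$

The criterion of Section 2 proves the first half of (i).

### Continuation into the black hole

Assume now that $h''>0$ on $(0,\psi_0)$, so that $\bar s>0$ there. Let $\Gamma=\Phi\circ c$.

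By (3.1), $s$ is a root of $s^3-x_4s+x_5=0$. On $\Gamma$, for $\psi>0$, the three roots are $\bar s,0,-\bar s$. The largest root $s(x)$ is therefore analytic near this part of $\Gamma$, and

$$\Psi(x)=\Bigl(\frac{x_6}{3s^2-x_4},\;x_1,\;s,\;x_4-s^2\Bigr)$$

satisfies $\Psi\circ\Phi=\mathrm{id}$ near $c$. Thus $L_2=L_h\circ\Psi$ is an analytic Lagrangian with the required reduction along the whole curve, except at the flat point. It remains to join $L_1$ to $L_2$ analytically.

We use the real-analytic form of Cartan's Theorem B [14]: *if $\mathcal J$ is a locally finitely generated sheaf of ideals of real-analytic functions on an open set $\mathcal U\subset\mathbb R^8$, then $H^1(\mathcal U,\mathcal J)=0$.* In particular, when $\mathcal U=\mathcal U_1\cup\mathcal U_2$, every section of $\mathcal J$ on the overlap is a difference of sections on $\mathcal U_1$ and $\mathcal U_2$.

Let $\mathcal U_1$ be a small ball about the origin. On $\Gamma$ we have $|\psi|\le|x_1|+\sqrt{x_2}+\sqrt{x_4}$, so this ball meets $\Gamma$ only at small $|\psi|$. Within $\mathcal U_1$ we include the continuation of $\Gamma$ to negative $\psi$.

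Let $\mathcal U_2$ be a thin tube around $\Gamma((0,\psi_0))$. We choose it so that $\Psi$ is defined on it, with $\rho+W+s\in(0,\psi_0)$, and so that

$$x_2>0,\qquad x_3>0,\qquad x_3\neq2x_1x_2\qquad\text{on }\mathcal U_1\cap\mathcal U_2.\tag{4.3}$$

This is possible because the inequalities hold on $\Gamma$ for small positive $\psi$.

Let $\mathcal K$ be the ideal sheaf of analytic germs $Q$ with $Q\circ\Phi\doteq0$. Away from $\Gamma$ this imposes no condition. On the overlap, $L_1-L_2$ is a section of $\mathcal K$.

On $\mathcal U_2$, the sheaf $\mathcal K$ is generated by two finite sets:

- the components of $x-\Phi(\Psi(x))$;
- the pairwise products of $u_i\circ\Psi$, where $u_1,u_2,u_3$ vanish exactly on $c$ and are coordinates transverse to it. One may take $W-\bar W(\psi)$, $s-\bar s(\psi)$ and $t$.

To see this, note that $Q-Q\circ\Phi\circ\Psi$ lies in the ideal of the first set. Also, $Q\circ\Phi$ vanishes to second order on $c$, so it lies in the ideal generated by the $u_iu_j$. Away from $\Gamma$, at least one generator is nonzero.

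On the overlap the same argument applies with $\Psi$ replaced by the rational left inverse

$$W=\frac{x_3}{x_2},\qquad \rho=x_1,\qquad s=\frac{x_7}{x_3(x_1-W/2)},\qquad t=x_4-s^2,$$

and with the transverse coordinates

$$\rho-\bar\rho(W),\qquad W^3y\,\bigl(s-\bar s(W)\bigr),\qquad W^3t .$$

By the argument following (4.1), these three coordinates are reductions of functions analytic on all of $\mathcal U_1$, and we use those functions as representatives. The generators in the first set become polynomials after clearing denominators, which are nonzero by (4.3). We obtain finitely many sections of $\mathcal K$ over $\mathcal U_1$ that generate $\mathcal K$ on the overlap. Multiplying them by $x_2^3$ preserves this property.

Define $\mathcal J\subset\mathcal K$ to be generated by these last sections on $\mathcal U_1$, and to equal $\mathcal K$ on $\mathcal U_2$. The two definitions agree on the overlap, and $\mathcal J$ is locally finitely generated. Theorem B gives $L_1-L_2=Q_2-Q_1$, with $Q_i$ a section of $\mathcal J$ on $\mathcal U_i$. Therefore

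$$L=\begin{cases}L_1+Q_1&\text{on }\mathcal U_1,\\ L_2+Q_2&\text{on }\mathcal U_2\end{cases}\tag{4.4}$$

is a single real-analytic function, and $L\circ\Phi\doteq L_h$ along the entire curve. The criterion of Section 2 completes the proof of (i).

Since $Q_1$ is divisible by $x_2^3$ near the origin, (4.2) is unchanged. All corrections are at least quartic in the curvature, so the linearized equations about Minkowski space are those of general relativity.

These theories obey a perturbative Birkhoff theorem. Give each term of weight $n$ a factor $l^{2n-2}$, and consider a spherical vacuum solution that is a formal series in $l^2$ about Schwarzschild. At the first order where it differs from a member of (1.1), the difference solves the linearized Einstein equations. It is therefore a change of mass plus a diffeomorphism. By induction, every such solution belongs to the family (1.1).

### An explicit example

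Take $h=\psi(1-l^8\psi^4)^{-1/4}$, which gives

$$f=1-\frac{2Mr^2}{(r^{12}+16\,l^8M^4)^{1/4}}.\tag{4.5}$$

For $M>0$ this is analytic in $r^2$ at the centre. It has two horizons when $2M>3^{3/8}2^{-1/4}l$.

Set $l=1$ and $u=\psi^4$. Then $q=\psi(1-u)$ and $F={}_2F_1(\frac54,-\frac14;\frac34;u)$. The curve (2.5) is $c=\psi\,(\omega,\varrho,\varsigma,0)$, with

$$\omega=\tfrac12(1-u)(2-15u),\qquad \varrho=\tfrac14u(15u-11),\qquad \varsigma=\tfrac{45}4u(1-u).$$

It follows that $|\psi|$, $|y|$ and $|k|$ are all less than $5/l^2$, for every positive mass and radius.

Here the Lagrangian can be written down without Theorem B. Define $z(x)$ as the root of

$$\frac{\partial}{\partial z}\Bigl[\bigl(x_2-z\,\omega(z^2)^2\bigr)^2+\bigl(x_4-z\,\varsigma(z^2)^2\bigr)^2\Bigr]=0\tag{4.6}$$

that equals $\psi^2$ on $\Gamma$. This root is simple unless $(z\omega^2)_{,z}$ and $(z\varsigma^2)_{,z}$ both vanish. On $0\le z<1$ the latter vanishes only at $z=0$ and $z^2=5/9$, where the former is nonzero. By the implicit function theorem, $z(x)$ is analytic near all of $\Gamma$, including the origin.

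Choose eight invariants, with weights $d_j$:

$$O=(x_1,\ x_1^3,\ x_3,\ x_5,\ x_6,\ x_1x_4,\ x_2x_3,\ x_7),\qquad d=(1,3,3,3,3,3,5,5).$$

Let $A(u)$ be the $5\times8$ polynomial matrix whose $j$th column is $(O_j,\partial_WO_j,\partial_\rho O_j,\partial_sO_j,\partial_tO_j)$ evaluated at $(\omega,\varrho,\varsigma,0)$. It has rank five on $0\le u<1$, as the following minors show.

- At $u=0$, columns $1,3,5,7,8$ have determinant $\pm1$.
- For $u\neq0,\frac2{15}$, columns $1,3,4,5,7$ have determinant $\pm8\omega^8\varsigma^2\neq0$.
- At $u=\frac2{15}$, columns $1,2,4,5,6$ have determinant $\pm8\varrho^4\varsigma^4\neq0$.

From (2.4), form the column vector

$$\lambda(u)=\bigl(\psi^{-5}\Lambda,\ \psi^{-4}\Lambda_{,W},\ \psi^{-4}\Lambda_{,\rho},\ \psi^{-4}\Lambda_{,s},\ \psi^{-3}\Lambda_{,t}\bigr)\big|_{c(\psi)} .$$

It is analytic for $|u|<1$, since $\Lambda$ contains only the weights $5,9,13,\dots$ The Lagrangian is

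$$L=R+\sum_{j=1}^8b_j(z^2)\,z^{(5-d_j)/2}\,O_j,\qquad b=A^{T}(AA^{T})^{-1}\lambda.\tag{4.7}$$

To verify this, first hold $z=\psi^2$ fixed. Homogeneity and $Ab=\lambda$ show that (4.7) has the same value and gradient as $L_h$ at $c(\psi)$. Differentiating the equality of values along $c$ then gives $\partial L/\partial z=0$ on the curve. Substituting $z=z(x)$ therefore preserves the gradient, and $L\doteq L_h$.

Thus (4.5) solves the full four-dimensional field equations of (4.7), and all the functions in (4.7) are analytic at flat space.

## 5 Excluded black holes

We now prove (ii). Suppose $h\neq\psi$, and let $\alpha_m$ be the first nonzero coefficient in (1.2). Write $L=R+\sum_{n\ge2}L^{(n)}$, where $L^{(n)}$ has $2n$ derivatives, and let $\mathcal E^{(n)}$ be its field equation tensor.

In the static orthonormal frame, the field equations on (1.1) are power series in $M/r$ and $r^{-2}$. Each coefficient must vanish. At order $r^{-2m}$, with $M/r$ fixed, we find

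$$\mathcal E^{(m)}[\text{Schwarzschild}]=-\delta G,\qquad \delta G^0{}_0=-3(m-1)\,\alpha_m\Bigl(\frac{2M}{r^3}\Bigr)^m.\tag{5.1}$$

Here $\delta G$ is the linearized Einstein tensor of the correction $\delta f=\alpha_mr^2(2M/r^3)^m$. So $\mathcal E^{(m)}$ must be nonzero and proportional to $M^m$ on Schwarzschild. We show that this is impossible if $m\le4$, or if $L$ contains no derivatives of the curvature.

In four dimensions, every polynomial scalar with at most eight derivatives is algebraic in the Weyl tensor, modulo total derivatives and terms containing the Ricci tensor [15]. Terms quadratic in the Ricci tensor do not contribute to (5.1). In both cases under consideration, integration by parts therefore reduces $L^{(m)}$ in spherical symmetry to

$$a\,W^m+G^{ab}\,\Xi_{ab},\tag{5.2}$$

where $\Xi$ is a polynomial symmetric tensor with $2m-2$ derivatives. On Schwarzschild, the second term contributes the linearized Einstein tensor of $\Xi$, up to sign.

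For $m=2$, there is no nonzero $\Xi$ in vacuum. The first term gives the Bach tensor, which vanishes. This contradicts (5.1).

For $m\ge3$, we classify $\Xi$ on Schwarzschild. The tensor $E$ is invariant under rotations within each of the two 2-planes, and under the complex rotation that exchanges them. Any symmetric tensor algebraic in $E$ is therefore proportional to $g_{ab}$.

In vacuum, polynomial tensors are generated by the symmetrized $j$th derivatives of the Weyl spinor, in the Lorentz representations $(2+\frac j2,\frac j2)$, and by their conjugates [16]. Terms linear in these contain neither $(0,0)$ nor $(1,1)$. For $m\le4$, derivatives can thus enter only at $m=4$, through

$$(\tfrac52,\tfrac12)\otimes(\tfrac52,\tfrac12),\qquad (2,0)\otimes(3,1),$$

and their conjugates. The first product contains $(0,0)$ and $(1,1)$ once each, and the second contains only $(1,1)$ of these two, again once. Products of opposite chirality contain neither. The parity-odd combinations vanish on Schwarzschild. The trace-free parts of $T_{ab}$ and $\nabla_a\nabla_bW^2$ are independent there, so they span the remaining two-dimensional space. Hence

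$$\Xi_{ab}=\beta\,W^{m-1}g_{ab}+\beta_1W^2V^2g_{ab}+\beta_2T_{ab}+\beta_3\nabla_a\nabla_bW^2 .$$

The last three terms occur only for $m=4$ with derivatives allowed. The $\beta_3$ term is pure gauge and drops out.

Consider first order $M^2$ when $m=4$. Only $\beta_1$ and $\beta_2$ contribute. They give the flat-space perturbation

$$4M^2r^{-8}\bigl[\beta_1\eta_{ab}+\beta_2(27\,\nabla_ar\nabla_br+9\sigma_{ab})\bigr],$$

whose linearized Ricci tensor must vanish. The $00$ component is a nonzero multiple of $\beta_1\Delta r^{-8}$, so $\beta_1=0$. A spatial perturbation $A\,\nabla r\nabla r+B\sigma$ has

$$\delta R=2r^{-2}\bigl[r\bigl(A-(rB)'\bigr)\bigr]'.$$

Here $A-(rB)'=360M^2\beta_2r^{-8}$, so $\beta_2=0$.

Now consider order $M^{m-1}$, for any $m\ge3$, and put $j=m-1$. The two terms of (5.2) contribute nonzero multiples of

$$a\,\nabla^c\nabla^d(W^jE_{acbd})\qquad\text{and}\qquad \beta\,(\nabla_a\nabla_b-g_{ab}\Box)W^j .$$

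The first is trace-free, and $\Delta r^{-3j}\neq0$. Taking the trace gives $\beta=0$. By (3.3) and $\nabla_aW=-3WV_a$, the hatted part of the first expression is

$$-a\,(3-3j)(2-3j)\,W^j\,\widehat{VV},$$

so $a=0$ as well. Then $\mathcal E^{(m)}$ vanishes on Schwarzschild, which contradicts (5.1). This proves (ii).

The Hayward metric has $\alpha_2\neq0$, so we recover its exclusion in [11]. The new non-singular metric of [2] and the main example of [6] have $\alpha_3\neq0$, so they too are excluded in four dimensions. The metric (4.5) deviates from Schwarzschild at the lowest order allowed.

## 6 Conclusions

A convergent tower of polynomial curvature corrections can replace the four-dimensional Schwarzschild singularity by a regular core, for all masses at once and with a mass-independent curvature bound. Within the designer Lovelock class the threshold is sharp. The first term that changes the solutions must have at least ten derivatives, and derivatives of the curvature are indispensable. The same actions have exact solutions in which the mass changes by accretion of null dust.

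Several limitations remain. The spherical field equations are in general of higher than second order, and we have proved uniqueness only among solutions perturbative in the couplings. The couplings are chosen to fit the desired function $h$, so we make no claim that a generic tower resolves the singularity. As in the higher-dimensional theories [3], the curvature at $r=0$ lies on the boundary of the domain of the Lagrangian, although the metric (4.5) is smooth there. We have not studied stability or well-posedness. Since (4.7) is defined for all metrics sufficiently close to the solutions, with no symmetry assumed, those questions can now be posed within a single analytic four-dimensional theory.
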